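# The Approximability of Combinatorial Assortment with Gross Substitutes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the combinatorial assortment problem of Immorlica, Lucier, Mao, Syrgkanis and Tzamos, a seller chooses which of $n$ fixed-price items to display. Each buyer purchases her favorite bundle under a common valuation scaled by a private multiplier. For arbitrary prices, the problem was known to be solvable for additive $k$-demand valuations with constant $k$, and hard to approximate for XOS valuations. We determine its approximability for three standard classes in between. For gross substitutes valuations, the best ratio achievable with polynomially many value and demand queries is $\Theta(n/\log n)$. For weighted matroid rank valuations it is $\Theta(\sqrt n)$. Both lower bounds hold for type distributions with monotone hazard rate. For explicitly given valuations, the ratios $n^{1-\varepsilon}$ and $n^{1/2-\varepsilon}$ respectively are NP-hard to achieve. For additive $k$-demand valuations with $k$ part of the input, we give a randomized polynomial-time approximation scheme and show that the problem is NP-hard. The three matching algorithms allow arbitrary prices, arbitrary type distributions and a cardinality constraint.

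## 1 Introduction

A store that sells camera lenses at the manufacturers' prices has one decision to make: which lenses to carry. A customer may leave with several lenses, and a cheap one on the shelf can push an expensive one out of her basket. Removing the cheap lens recovers that sale but loses the customers who would have bought nothing else. Which lenses should the store carry?

Immorlica et al. [14] formalized this question as the *combinatorial assortment problem*. All buyers share a valuation $v$ over bundles, and a buyer of type $w$ values a bundle $S$ at $w\cdot v(S)$. They gave an exact algorithm, with running time $n^{O(k)}$, for buyers who are additive up to $k$ items. They showed that an $n^{1/2-\varepsilon}$-approximation for XOS valuations needs exponentially many demand queries, and they ruled out an FPTAS for submodular valuations. They also gave constant approximations for "well-priced" items.

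This leaves the *gross substitutes* class undetermined when prices are arbitrary. One might expect it to be tractable, since demand is computed greedily, welfare can be maximized efficiently, and buyers differ in a single parameter. To our knowledge no hardness result was known for this class. Nor was a polynomial-time constant approximation known, even for additive $k$-demand buyers with unbounded $k$.

### 1.1 Our Results and Techniques

We give matching upper and lower bounds for gross substitutes and two of its main subclasses.

| Valuations | Polynomial-time algorithm | Query lower bound | Hardness for explicit input |
|---|---|---|---|
| Gross substitutes | $O(n/\log n)$ | $\Omega(n/\log n)$ | $n^{1-\varepsilon}$ |
| Weighted matroid rank | $2\sqrt n$ | $\Omega(\sqrt n)$ | $n^{1/2-\varepsilon}$ |
| Additive $k$-demand, any $k$ | $1+\varepsilon$ (randomized) | | NP-hard, no FPTAS |

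**Negative Results.** Our first result says that for gross substitutes, exhaustive search over small groups of items is essentially the best one can do.

**Theorem 1.1.** *With polynomially many value and demand queries, the optimal approximation ratio for combinatorial assortment is $\Theta(n/\log n)$ for gross substitutes valuations and $\Theta(\sqrt n)$ for weighted matroid rank valuations.*

The lower bounds come from showing that a single type parameter can simulate time. Items arrive in rounds, and an item earns revenue if it enters the buyer's favorite bundle on arrival. We build valuations for which this keeps happening only while the displayed items have low rank in a certain matroid. Large sets of low rank are hard to find.

**Algorithmic Results.** When the matroid is uniform, the problem can be approximated arbitrarily well.

**Theorem 1.2.** *Cardinality-constrained combinatorial assortment with additive $k$-demand valuations has a randomized PTAS, with an exponent independent of $k$.*

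The dynamic program of [14] sweeps over the types and remembers $2k-1$ items. Ours remembers only $O_\varepsilon(\log n)$ bits. These form a sketch of how long the items already chosen will keep competing for the buyer's $k$ slots.

**Extension: Bounded Prices.** Our polynomial lower bounds use exponentially spread prices with polynomially many bits, and this spread is necessary. If prices are within a factor $\rho$ of each other, unconstrained assortment for gross substitutes has a $(1+\ln\rho)$-approximation. We show that this is tight up to $O(\log\log\rho)$.

### 1.2 Related Work

Most work on assortment concerns buyers who want one item. Talluri and van Ryzin [21] solve the multinomial logit case, and Bowers et al. [5] give a PTAS for independent utilities. Berbeglia and Joret [3] prove logarithmic guarantees for revenue-ordered assortments, and the upper bound in Section 5 adapts their argument. Aouad et al. [1] prove near-linear hardness for arbitrary distributions over rankings. We borrow their device of pairing geometric prices with geometric probabilities. Their reduction designs each buyer's ranking separately, whereas all our buyers share one valuation.

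For buyers who want several items, Chen et al. [6] and He et al. [13] study logit-based models, which are horizontally differentiated. Collina and Weinberg [7] prove near-linear hardness of optimal *mechanism design* for a buyer whose valuation is drawn from a collection of matroid-based valuations.

We use several existing techniques. Hiding a random set of low rank is standard in oracle lower bounds [20], as is gap amplification by graph products [4]. Our matroid algorithm uses Dey's decomposition into convex chains [8]. The PTAS uses the q-digest sketch [19] in the eager form of Gupta, Singhal and Wu [11], who observed that its shape takes $O(1)$ bits per node. It also draws on polygonal approximations of levels in line arrangements [16] and on the robustness of sampling to adaptive choices [2]. Solving a deterministic packing problem through a randomized one-player game is an idea of Grandoni, Mömke and Wiese [10].

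## 2 The Combinatorial Assortment Optimization Problem

The seller has a set $N$ of $n$ items with prices $p_i>0$, and we write $p(S)=\sum_{i\in S}p_i$. The valuation $v$ is monotone with $v(\emptyset)=0$. A buyer's type $w\ge0$ is drawn from a known distribution $F$. When shown $T\subseteq N$, she buys a set $S\subseteq T$ maximizing $w\,v(S)-p(S)$. Ties go to the most expensive bundle, a convention that matters only if $F$ has atoms.

Let $\mathrm{Rev}(T)$ be her expected payment, and let $\mathrm{OPT}=\max_{|T|\le\ell}\mathrm{Rev}(T)$ for a given $1\le\ell\le n$. An $\alpha$-approximation has expected revenue at least $\mathrm{OPT}/\alpha$. All our lower bounds hold in the unconstrained case $\ell=n$.

A *value query* returns $v(S)$. A *demand query* at prices $q$ returns a maximizer of $v(S)-q(S)$, with ties broken by a fixed order on sets.

**Valuation classes.** Each of the following classes is contained in the next. See [9] for the last inclusion.

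- **Additive $k$-demand:** $v(S)$ is the sum of the $k$ largest item values $v_i$ in $S$.
- **Weighted matroid rank:** $v(S)$ is the largest total value of a subset of $S$ that is independent in a given matroid.
- **Rado:** a weighted bipartite graph joins the items to the elements of a matroid. The value $v(S)$ is the largest weight of a matching from items of $S$ onto an independent set.
- **Gross substitutes [15]:** if $S$ is an optimal bundle and some prices rise, then some new optimal bundle contains all items of $S$ whose prices did not rise.

Raising the prices outside $T'$ until those items are never bought gives the following.

**Fact 2.1.** *Let $v$ be gross substitutes and $T'\subseteq T$. A type that buys $S$ from $T$ pays at least $p(S\cap T')$ when shown $T'$. In particular, $\mathrm{Rev}$ is subadditive over disjoint sets.*

## 3 Hardness of Combinatorial Assortment

All three hardness results go through one intermediate problem. The proofs are in Appendix B.

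**From types to rounds.** A *sequential instance* consists of:

- a partition of $N$ into nonempty rounds $N_1,\dots,N_L$;
- a positive integer $A$ and rewards $c_1,\dots,c_L\in\{1,\dots,A\}$;
- a downward-closed family $\mathcal I$ of feasible sets;
- a function $g:\mathcal I\to\mathbb Z_{\ge0}$ with $g(\emptyset)=0$ and $g(S)\le g(S-i)+A$ for $i\in S$.

Write $T_s=T\cap N_s$ and $T_{\le s}=T_1\cup\dots\cup T_s$. Let $B=C(nA)^4$ for a large absolute integer $C$, and define

$$p_i=c_sB^s\quad(i\in N_s),\qquad v(S)=\max\{p(S')+g(S'):S'\subseteq S,\ S'\in\mathcal I\}.\tag{1}$$

Let $D_s(T)$ be a cheapest maximizer of $g$ among the feasible subsets of $T_{\le s}$. The *score* of $T$ rewards each item that is chosen in its own round:

$$\mathrm{Score}(T)=\sum_s c_s\,|D_s(T)\cap N_s|.$$

**Lemma 3.1.** *There is a type distribution with monotone hazard rate, depending only on $n$ and $A$, for which the instance (1) satisfies $|\mathrm{Rev}(T)-\mathrm{Score}(T)|\le1/4$ for every $T$. The same bound holds for an explicit distribution on $L+1$ rational points.*

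**Near-linear hardness for gross substitutes.**

**Theorem 3.2.** *The following hold for Rado valuations, and hence for gross substitutes.*

*(a) Every randomized algorithm with a budget of $Q\ge n$ value and demand queries has approximation ratio $\Omega(n/\log Q)$, even if $F$ has monotone hazard rate.*

*(b) For every $\varepsilon>0$, an $n^{1-\varepsilon}$-approximation is NP-hard, even for explicitly given Rado valuations over a graphic matroid.*

In the construction, each item can serve in one of two roles. In the first it has a high value, which is the same in all rounds, but the items in this role must be independent in a matroid. In the second it fills leftover rank and has a low value that grows with its round. While some rank is left over, every new item is chosen. Once it is gone, few items are ever chosen again.

**Square-root hardness for matroids.**

**Theorem 3.3.** *The following hold for weighted matroid rank valuations.*

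*(a) For some constant $c>0$, every randomized algorithm making at most $e^{c\sqrt n}$ value and demand queries has approximation ratio $\Omega(\sqrt n)$, even if $F$ has monotone hazard rate.*

*(b) For every $\varepsilon>0$, an $n^{1/2-\varepsilon}$-approximation is NP-hard for explicitly given matroids whose rank is computable in polynomial time.*

**Hardness for additive $k$-demand valuations.** The exponential dependence on $k$ in the exact algorithm of [14] cannot be made polynomial.

**Theorem 3.4.** *For additive $k$-demand valuations with $k$ part of the input, the problem is NP-hard and has no FPTAS unless $P=NP$.*

**Remark 3.1.** The well-priced condition of [14] has three parts. The distribution is regular, every bundle satisfies $p(S)\ge r\,v(S)$ for the Myerson reserve $r$, and the density is non-increasing after $r$. The instances in Theorems 3.2(a) and 3.3(a) satisfy the first two parts (see Appendix B.1). So the constant approximations of [14] fail without the third.

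## 4 Structural and Algorithmic Results

**Gross substitutes.** Theorem 3.2(a) is matched by a simple algorithm. Split $N$ into $O(n/\log n)$ groups of at most $\log_2n$ items. Return the best assortment of size at most $\ell$ that lies within one group. This takes polynomial time, and it is an $O(n/\log n)$-approximation by Fact 2.1.

**Weighted matroid rank valuations.**

**Theorem 4.1.** *For weighted matroid rank valuations, a $2\sqrt\ell$-approximation can be computed in deterministic polynomial time.*

The algorithm takes the better of the best independent set and the best assortment for a unit-demand buyer. The analysis shows that an assortment of rank $r$ earns no more than $r$ unit-demand assortments do. See Appendix C.

**An approximation scheme for $k$-demand buyers.**

**Theorem 4.2.** *For additive $k$-demand valuations and any $k$, $\ell$ and $F$, a randomized algorithm finds an assortment of size at most $\ell$ with expected revenue at least $(1-\varepsilon)\mathrm{OPT}$. Its running time is $n^{\mathrm{poly}(1/\varepsilon)}$ times a polynomial in the input length.*

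As in [14], we view items as lines, so that each type buys the top $k$ positive lines. We sweep over the types and guess a threshold curve. The goal is to collect revenue from lines above the curve while keeping about $k$ selected lines above it.

The difficulty is that a line can occupy a slot long after it has earned its revenue. When it leaves depends on parts of the curve that have not been guessed yet. We therefore let the algorithm make two kinds of promises about the future.

- It may fix a constant number of segments of the curve exactly.
- It may promise the *order* in which the abscissa, height and slope of the curve's convex hull will pass $O_\varepsilon(\log n)$ landmarks.

The second kind costs $O(1)$ bits per landmark, and four landmarks suffice to certify that a line has left for good. Counts are maintained by sampling. The result is a Markov decision process of polynomial size, which we solve exactly. The proof is in Appendix D.

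## 5 Extensions

**Bounded prices.** Suppose that $\max_ip_i/\min_ip_i\le\rho$, and let $N_y=\{i:p_i\ge y\}$.

**Theorem 5.1.** *For unconstrained assortment with gross substitutes valuations, the best set $N_y$ is a $(1+\ln\rho)$-approximation. For $n\le\rho\le2^{n^{1/4}}$, every algorithm making polynomially many value and demand queries has ratio $\Omega(\log\rho/\log\log\rho)$.*

In particular, no constant ratio is achievable even for polynomially bounded prices. See Appendix E.

## A A Note on Computation

Our algorithms access $F$ only by evaluating $\Pr[w\ge t]$. For weighted matroid rank valuations, including additive $k$-demand ones, we reduce to finitely many types as follows.

Type $0$ buys nothing. For $w>0$, put $x=-1/w$ and represent item $i$ by the line

$$u_i(x)=v_i+p_ix.$$

The buyer runs the matroid greedy algorithm on the displayed lines that are positive at $x$. Her payment is the right derivative of the convex function $x\mapsto\max_{S\subseteq T}(v(S)+x\,p(S))$, so it is non-decreasing in $x$.

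The crossings of the lines with each other and with $0$ cut the negative axis into $O(n^2)$ intervals, which we take to be closed on the left. For every $T$, the payment is constant on each interval. We move the mass of each interval to one of its interior points. This gives types $x_1<\dots<x_m$ with masses $\mu_j$, where $m=O(n^2)$.

A sufficiently small perturbation of the $v_i$ now changes no payment. So we may assume that, for each $j$, the numbers $u_i(x_j)$ are distinct and nonzero. We may also assume that no two crossings have the same abscissa.

## B Missing Proofs of Section 3

### B.1 Proof of Lemma 3.1

Let $t\ge0$ be random with $\Pr[t\ge s]=B^{-s}$ for all real $s\ge0$. Put $\delta_s=1/(4nAB^s)$. Let $w$ be the piecewise linear function of $t$ with $w(0)=0$ and $w(s)=1-\delta_s$ at integers $s\ge1$. This function is increasing and concave. Hence the hazard rate of $w$, which equals $\ln B/w'(t)$, is non-decreasing.

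By (1), a buyer chooses a feasible $S\subseteq T$ maximizing $g(S)-\lambda p(S)$, where $\lambda=(1-w)/w$. In particular, she never buys an item with $\lambda p_i>A$.

Let $\theta=4nA^2/B$, and suppose $t\in[s,s+1-\theta)$ for an integer $s\ge0$. Then $\lambda\ge1-w>\theta\delta_s$, so $\lambda B^{s+1}>A$ and no item from a round after $s$ is bought. If $s\ge1$, then also

$$\lambda\,p(T_{\le s})\le2\delta_s\cdot nAB^s=\tfrac12.$$

Since $g$ is integral, prices only break ties, and the buyer pays

$$p(D_s(T))=c_sB^s|D_s(T)\cap N_s|+O(nAB^{s-1}).$$

For $s=L$ the same holds for all $t\ge L$. These types have probability $B^{-s}(1-O(1/B))$. So they contribute the $s$-th term of the score, up to $O(nA/B)$.

The remaining types have $t\in[s-\theta,s)$ for some $1\le s\le L$. They have $\lambda\ge\delta_s$, so they buy only from rounds up to $s$. For each $s$ they contribute at most $nA(B^\theta-1)=O(nA\theta\ln B)$.

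The total error is $O(n^3A^3\ln B/B)$, which is at most $1/4$ for large $C$. Replacing $t$ by $\min(\lfloor t\rfloor,L)$ gives the finite distribution, and the same estimates apply. ∎

For Remark 3.1, note that $w$ has constant hazard rate $\ln B/(1-\delta_1)$ on $[0,1-\delta_1)$. The Myerson reserve is therefore $r=(1-\delta_1)/\ln B\le1/2$. On the other hand, $v(S)\le p(S)+A|S|\le2p(S)$.

### B.2 Two tools

**Hidden sets.** Order the items consistently with the rounds. The *first $K$ items* of $T$ means all of $T$ when $|T|<K$.

**Lemma B.1.** *Let $K$ be even. For each $R\subseteq N$ take a sequential instance with valuation $v_R$, where all instances have the same rounds, the same $A$ and unit rewards. Suppose that:*

1. *$v_\emptyset$ is additive $K$-demand, and $v_R\le v_\emptyset$, with equality on every $S$ such that $|S|\le K$ and $|S\cap R|\le K/2$;*
2. *$\mathrm{Score}_R(R)=|R|$;*
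3. *$\mathrm{Score}_R(T)\le2K$ whenever at most $K/2$ of the first $K$ items of $T$ lie in $R$.*

*If $(n+1)(Q+1)\le e^{K/8}$, then every algorithm making at most $Q$ queries has ratio at least $(n-1)/(8K+5)$.*

*Proof.* Put each item in $R$ independently with probability $1/4$. By condition 2 and Lemma 3.1, $\mathbb E[\mathrm{OPT}]\ge(n-1)/4$.

Fix the algorithm's coins and run it on $v_\emptyset$. For each set $S$ whose value is queried, or that is returned by a demand query, choose $S'\subseteq S$ with $|S'|\le K$ and $v_\emptyset(S')=v_\emptyset(S)$. Add to this collection the set of the first $K$ items of the output. By Hoeffding's inequality, except with probability $(Q+1)e^{-K/8}$, each of these sets has at most $K/2$ items in $R$.

In that event, every query has the same answer under $v_R$. For a demand query this holds because $v_R\le v_\emptyset$ with equality at the returned set, so that set is still the first maximizer. The output is therefore the same, and its score is at most $2K$.

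Revenue never exceeds $n+1$. So the expected revenue is at most $2K+5/4$. ∎

**Induced matroids.** Let $M_0$ be a matroid with rank function $r_0$. Give each element $i$ of another set a neighborhood $\Gamma(i)$ in $M_0$. The sets that can be matched onto independent sets of $M_0$ form a matroid. By Rado's theorem [18], its rank function is

$$r(T)=\min_{X\subseteq T}\big(|T\setminus X|+r_0(\Gamma(X))\big).\tag{2}$$

Given a graph $G=(V,E)$ on $h$ vertices, define a graphic matroid $M_G$ as follows. Start with one edge $z$. For each $e=\{u,u'\}\in E$, add a new path of length two parallel to $z$, and call its two edges the *half-edges* of $e$ at $u$ and at $u'$. The rank of $M_G$ is at most $h^2$. The half-edges at a vertex set $W$ span $z$ if and only if $W$ contains an edge of $G$.

Let $\alpha$ be the independence number of $G$. For every $\eta>0$, it is NP-hard to distinguish $\alpha\ge h^{1-\eta}$ from $\alpha\le h^\eta$ [22]. We fix a small $\eta$ and put $d=\lceil2/\eta\rceil$. In both reductions below, values and scores are computable in polynomial time by weighted matroid intersection.

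### B.3 Proof of Theorem 3.2

Let $M$ be a matroid on $N\cup Z$ with rank function $r$, where $Z$ is a set of auxiliary elements. Use unit rewards and $A=L+1$. A set $S\subseteq N$ is feasible if it has a partition $S=I\cup J$ such that $I\cup Z'$ is independent for some $Z'\subseteq Z$ with $|Z'|=|J|$. Let $g(S)$ be the maximum, over such partitions, of

$$A|I|+\sum_{j\in J}\mathrm{round}(j).$$

The valuation (1) is then a Rado valuation. Item $i$ is joined to itself with weight $p_i+A$, and to each element of $Z$ with weight $p_i+\mathrm{round}(i)$.

**Lemma B.2.** *Let $\kappa_s=r(T_{\le s}\cup Z)-r(T_{\le s})$, which is non-increasing in $s$. If $\kappa_s\ge|T_s|$, then round $s$ scores $|T_s|$. If $\kappa_s=0$, it scores $r(T_{\le s})-r(T_{\le s-1})$.*

*Proof.* Let $(I,J,Z')$ attain the maximum of $g$ over $T_{\le s}$. We first show that $I$ is a basis of $T_{\le s}$.

Suppose some $i\in T_{\le s}$ is not spanned by $I$. Then $I+i$, together with all but at most one element of $Z'$, is independent. So we can put $i$ in $I$ and remove at most one item from $J$, choosing $i$ itself if $i\in J$. This increases the objective because $A>L$, a contradiction.

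Given a basis $I$, the only constraint on $J\subseteq T_{\le s}\setminus I$ is $|J|\le\kappa_s$. If $\kappa_s\ge|T_s|$, an unused item of $T_s$ could be added to $J$ or could replace an item of an earlier round. So all of $T_s$ is used.

If $\kappa_s=0$, the maximizers are exactly the bases of $T_{\le s}$. Prices increase with the round, so a cheapest basis has $r(T_{\le s})-r(T_{\le s-1})$ items from round $s$. ∎

**Part (a).** Take rounds of size at most $K/2$, and let $|Z|=K$. Call $I\subseteq N\cup Z$ independent if $|I|\le K$ and $|I\cap R|\le K/2$. We check the conditions of Lemma B.1.

Condition 1 holds with item values $p_i+A$. For $T=R$ we always have $\kappa_s\ge K/2$, which gives condition 2.

Condition 3 is trivial if $|T|<K$. Otherwise the first $K$ items of $T$ form a basis of $M$, so $\kappa_s=0$ from the round of the $K$-th item onward. Those rounds score at most $K$ in total, and the earlier rounds score less than $K$.

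Now use one item per round, and let $K$ be the least even integer that is at least $8\ln((n+1)(Q+1))$.

**Part (b).** Let $N=V^d$, with one item per round, and let $Z=\{z\}$. Let $M$ be induced from $M_G$, where $\Gamma(z)=\{z\}$ and $\Gamma(i)$ is the set of half-edges at the vertices of the tuple $i$. The valuation is also a Rado valuation over $M_G$ itself: join $i$ to $\Gamma(i)$ with weight $p_i+A$, and to $z$ as before. We claim that

$$\alpha^d\le\max_T\mathrm{Score}(T)\le\alpha^d+2h^2.$$

If $W$ is an independent set of $G$ and $T=W^d$, then $\Gamma(T)$ does not span $z$. So $\kappa_s=1$ for all $s$, and every item of $T$ scores.

For the upper bound, let $P$ be the longest prefix of $T$ that does not span $z$ in $M$. By Lemma B.2, the later items score at most $r(N)\le h^2$. Let $X$ attain the minimum in (2) for $P$. If $\Gamma(X)$ spanned $z$, then using $X+z$ in (2) would give $r(P+z)\le r(P)$, which is false. So the vertices appearing in $X$ form an independent set of $G$, and $|X|\le\alpha^d$. Finally, $|P\setminus X|\le r(P)\le h^2$. This proves the claim.

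Since $n=h^d$, the optimal scores in the two cases differ by a factor of at least $n^{1-2\eta}/3$. Lemma 3.1 transfers this gap to revenue. ∎

### B.4 Proof of Theorem 3.3

Take a matroid on $N$, one item per round, and distinct *heights* in $\{1,\dots,n\}$. Let the feasible sets be the independent sets, and let $g$ be total height. Then (1) is a weighted matroid rank valuation. By the greedy algorithm:

$$i\in T\text{ scores if and only if the earlier and higher items of }T\text{ do not span }i.\tag{3}$$

Use unit rewards and $A=n$. Divide the sequence of items into consecutive *layers*. Let heights increase within each layer, and let each layer lie entirely below the preceding one. Then an item scores exactly when it is not spanned by the displayed items of earlier layers. We write $T^a$ for the part of $T$ in layer $a$, and similarly $T^{<a}$ and $T^{\le a}$.

**Part (a).** Take $K/2$ layers of $K$ items, so $n=K^2/2$. (Other values of $n$ are handled by adding worthless items.) Call $I$ independent if $|I|\le K$ and $|I\cap R^{\le a}|\le K/2+a$ for every layer $a$. This is a laminar matroid, and condition 1 of Lemma B.1 holds.

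A basis of $R^{<a}$ has at most $K/2+a-1$ items, so it stays independent when any one item of $R^a$ is added. This gives condition 2.

In condition 3 we may assume $|T|\ge K$, and then the first $K$ items of $T$ span the matroid. Nothing scores after the layer of the $K$-th item, so the score is at most $2K$. Lemma B.1 now gives the claim.

**Part (b).** Take $\Lambda=h^d$ layers, each a copy of $V^d$, so $n=h^{2d}$. Let $M_0$ be the direct sum of $\Lambda$ copies of $M_G$, with special edges $z_1,\dots,z_\Lambda$. The neighborhood of a tuple in layer $a$ consists of $z_a$ and the half-edges at its vertices in all copies. We use the induced matroid.

Let $W$ be an independent set of $G$, and display $W^d$ in every layer. Then $\Gamma(T^{<a})$ does not span $z_a$, so every displayed item scores. Hence the optimal score is at least $\Lambda\alpha^d$.

Now let $T$ be arbitrary. Let $X_a$ be the largest minimizer of the submodular function $\phi(X)=r_0(\Gamma(X))-|X|$ over subsets of $T^{\le a}$, with $X_0=\emptyset$. These sets are nested, because

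$$\phi(X_a\cup X_{a-1})\le\phi(X_a)+\phi(X_{a-1})-\phi(X_a\cap X_{a-1})\le\phi(X_a).$$

By (2),

$$r(T^{<a})\le|T^{<a}\setminus X_a|+r_0(\Gamma(X_a))=r(T^{\le a})-|T^a\setminus X_a|.$$

Hence $\sum_a|T^a\setminus X_a|\le\Lambda h^2$. It remains to count the scoring items of $T^a\cap X_a$. Let $W_a$ be the set of vertices appearing in $X_a$. There are three cases.

- If $W_a$ is independent in $G$, there are at most $\alpha^d$ such items.
- If $W_a\ne W_{a-1}$, there are at most $h^d$. This happens for at most $h$ layers.
- Otherwise $W_a=W_{a-1}$ contains an edge. Then $\Gamma(X_{a-1})$ spans $\Gamma(i)$ for every $i\in T^a\cap X_a$. By (2), $T^{<a}$ spans $i$, so $i$ does not score.

The score is therefore at most $\Lambda(\alpha^d+h^2+h)$. The gap between the two cases is at least $h^{(1-2\eta)d}/3=n^{1/2-\eta}/3$. ∎

### B.5 Proof of Theorem 3.4

We apply (3) to the uniform matroid of rank $k$. An item then scores exactly when fewer than $k$ displayed items are both earlier and higher.

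We reduce from Exact Cover by 3-Sets, assuming that every element lies in some triple. Create one *core* item for each pair consisting of a triple and one of its elements. Let $c$ be the number of core items, and put $k=c+1$. The core items arrive grouped by triple. Their heights decrease along a second order, in which they are grouped by element.

Every prefix $P$ of either order that ends at a group boundary defines a *check* on $|T\cap P|$. In the first order, this count must be divisible by $3$. In the second, it must equal the number of groups in $P$. A set of core items passes all checks exactly when it encodes an exact cover. Let $\phi_P(t)\in\{0,1\}$ indicate that the count $t$ passes check $P$.

The reward of a core item is the number of checks whose prefix contains it. For each check $P$ and each $0\le t<c$, we add $1+\phi_P(t)-\phi_P(t+1)$ gadgets. Such a gadget consists of $c-t$ padding items of increasing height, followed by one test item below them. All these items have reward $1$. The items of a gadget are consecutive in time and in height, and later gadgets are higher than earlier ones. They are placed as follows.

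- Gadgets for the first order arrive just after the last item of $P$ and lie below all core items.
- Gadgets for the second order arrive after all core items and all gadgets for the first order. They lie below $P$ and above the other core items.

Take $A$ to be the larger of $n$ and the largest reward.

For a core or padding item, only core items can be both earlier and higher. So it always scores when displayed. For a test item, the earlier and higher items are $P$ and its own padding. Hence, if $x=|T\cap P|$, the best score of a gadget is $c-t+\mathbf 1[x\le t]$. Check $P$ thus contributes

$$x+\sum_{t=x}^{c-1}\big(1+\phi_P(t)-\phi_P(t+1)\big)=c-\phi_P(c)+\phi_P(x).$$

So the optimal score is a known constant plus the largest number of checks that can be passed together. Scores are integers bounded by $nA$. By Lemma 3.1, a $(1+1/(8nA))$-approximation for revenue determines the optimal score. ∎

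## C Missing Proof for Matroid Valuations (Theorem 4.1)

Delete the loops and apply Appendix A. Let $R_i=\mathrm{Rev}(\{i\})$. We compute two candidates.

The first is an independent set of size at most $\ell$ maximizing $\sum_iR_i$, found greedily. Its revenue equals this sum.

The second is an optimal assortment of size at most $\ell$ for the unit-demand valuation with the same item values. It is computed in polynomial time by the dynamic program of [14] with $k=1$. Its true revenue is at least its unit-demand revenue, since the greedy algorithm always takes the highest positive line.

Let $M$ be the larger of the two true revenues. If $M=0$, then $\mathrm{OPT}=0$ by Fact 2.1, so assume $M>0$.

**Lemma C.1.** *If $|T|\le\ell$ and $T$ has rank $r$, then $\mathrm{Rev}(T)\le rM$.*

*Proof.* Follow the greedy set as $x$ increases from $-\infty$. When a line becomes positive, it either joins the set or changes nothing. When two positive lines cross, they are adjacent in the greedy order. So either nothing changes, or the steeper line replaces the other.

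Start a new chain whenever the set grows, and let a replacing line continue the chain of the line it replaces. There are at most $r$ chains. Each chain, extended by $0$ to the left, is continuous with increasing slopes. It is therefore the upper envelope of its own lines and $0$.

So the revenue collected along a chain is the unit-demand revenue of its set of lines. This is at most $M$. ∎

Split an optimal assortment into the items with $R_i<M/\sqrt\ell$ and the rest. By Fact 2.1, the first part earns at most $\sqrt\ell\,M$. The second part has rank at most $\sqrt\ell$, since a basis of it earns at most $M$. By Lemma C.1 it also earns at most $\sqrt\ell\,M$. Fact 2.1 now gives $\mathrm{OPT}\le2\sqrt\ell\,M$. ∎

## D Missing Proofs for Additive $k$-Demand Buyers (Theorem 4.2)

Fix a small $\varepsilon>0$, and assume $n\ge2$ and $k\le n$. In this appendix, a *constant* is a number bounded by a polynomial in $1/\varepsilon$. We apply Appendix A, refer to types by their indices, and write $u_i(j)$ for $u_i(x_j)$.

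Let $q_j=\sum_{j'\ge j}\mu_{j'}$. If type $j$ pays $\pi_j$ and $\pi_0=0$, the revenue is $\sum_jq_j(\pi_j-\pi_{j-1})$, a sum of nonnegative terms. Round each positive $q_j$ down to a power of $1-\varepsilon$, and discard the types of mass zero. Every assortment keeps between a $1-\varepsilon$ fraction and all of its revenue. We work with the rounded instance from now on. For a constant $D$, it satisfies

$$\mu_j\ge\varepsilon q_j\qquad\text{and}\qquad q_{j+D}\le\varepsilon^2q_j/2,\tag{4}$$

where $q_j=0$ for $j>m$. Let $K=\lceil C\varepsilon^{-2}\ln(n/\varepsilon)\rceil$ for a large absolute constant $C$.

Section D.1 defines a one-player game of polynomial size. Section D.2 converts any strategy into an assortment. Sections D.3–D.5 construct a strategy with payoff close to $\mathrm{OPT}$. The constants $C_2$ and $C_3$ in the rules are fixed in those sections and depend only on $\varepsilon$.

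### D.1 The game

**Blocks.** A *block* is an interval $[a,b]$ of types together with a *chord*. The chord is a segment from $(x_a,\theta)$ to $(x_b,\theta')$, where each of $\theta,\theta'$ is either $0$ or one of the positive values $u_i(j)$. If $a=b$, it is a single point. Item $i$ *clears* the block at $j\in[a,b]$ if $u_i(j)$ is at least the height of the chord at $x_j$. Let $\mathcal Y$ be the set of all heights of chords at types. It has polynomial size.

**The curve.** The player will choose heights $y_1,\dots,y_m\in\mathcal Y$. Put $z_1=0$ and $z_j=(y_j-y_{j-1})/(x_j-x_{j-1})$. We require $z_1\le z_2\le\cdots$, so the curve is convex and non-decreasing. The slopes lie in a set $\mathcal Z$ of polynomial size.

By convexity, the types with $u_i(j)\ge y_j$ form an interval. Item $i$ *enters* at the first of them. Whether it enters at $j$ can be read off from $y_{j-1}$ and $y_j$.

**Marks.** The curve has three coordinates, $x$, $y$ and $z$. Its *positions* at type $j$ are $(x_j,j)$, $(y_j,j)$ and $(z_j,j)$. These lie in the lexicographically ordered sets

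$$\{(x_j,j):j\in[m]\},\qquad\mathcal Y\times[m],\qquad\mathcal Z\times[m].$$

Each position is strictly increasing in $j$.

Fix a balanced binary tree of intervals on each of the three sets, with singletons as leaves. Every element lies in at most $H=O(\log n)$ internal nodes, and $3H\le\varepsilon K$. The *mark* of an internal node is the least element of its right child. The *value* of a mark is its first component. A mark is *reached* at the first type whose position in that coordinate is at least the mark.

The player keeps a list of marks, which is a promise that they will be reached in that order, with ties allowed. A list is *compact* if the marks of each coordinate appear in increasing order, and their nodes together with all ancestors number at most $6C_2K$.

A list *certifies the deadline* $d\le m$ for item $i$ if it contains, in this order, a $z$-mark of value at least $2p_i$, a $y$-mark of some value $\xi$, and $x$-marks $(x_c,c)$ and $(x_d,d)$, such that

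$$u_i(d)<\xi+2p_i(x_d-x_c).\tag{5}$$

The two $x$-marks may coincide. The deadline $m+1$ is always certified.

**Rules.** The game maintains a compact list and at most $C_3$ pairwise disjoint *open* blocks. There is a counter for each open block. There is also a counter for each available deadline, meaning each $x$-mark in the list and $m+1$. Initially the list is empty and no block is open. Deadline counters start at $0$. Round $j=1,\dots,m$ has four steps.

1. The player chooses $y_j$. The listed marks that are now reached must form a prefix of the list. They are deleted, along with their counters.
2. The player may open blocks $[a,b]$ with $a\ge j$. The counter of a new block starts at the sum of the counters of all deadlines greater than $a$.
3. The items entering at $j$ are offered in order of index. The player may select an offered item $i$ if fewer than $\ell$ items have been selected. She is then paid $p_i\mu_{j'}$ for every $j'\ge j$ at which $i$ clears an open block. She must also create $K$ *tokens* for $i$, one at a time, as follows.
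   - She may insert unreached marks into the list.
   - She names a deadline that the list certifies for $i$.
   - The token is then *kept* with probability $1/k$. A kept token increments the counter of its deadline and the counter of every open block that $i$ clears at some type.
4. If $j$ lies in an open block, its chord must have height at least $y_j$ at $x_j$. The block is closed if $j$ is its last type.

The game *fails* if a rule is violated, if a block's counter exceeds $(1+5\varepsilon)K$, or if the deadline counters sum to more than $2C_2K$. In that case play stops and the player is charged

$$\Pi=\sum_i\mathrm{Rev}(\{i\})\le n\cdot\mathrm{OPT}.$$

Each item is offered at most once and is paid at most $\mathrm{Rev}(\{i\})$. So every payoff lies in $[-\Pi,\Pi]$, and a failed game has payoff at most $0$.

**Lemma D.1.** *An optimal strategy can be computed with $n^{\mathrm{poly}(1/\varepsilon)}$ arithmetic operations.*

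*Proof.* A compact list is determined by three rooted subtrees with at most $6C_2K$ nodes in total, a subset of those nodes, and an interleaving of three sorted sequences. There are $2^{O(C_2K)}$ choices.

The deadline counters are $O(C_2K)$ nonnegative integers with sum $O(C_2K)$, which again gives $2^{O(C_2K)}$ choices. The open blocks and their counters give $(nK)^{O(C_3)}$ choices.

The rest of the state consists of $y_{j-1}$, $y_j$, the number of selected items, and the current round, step, item and token. The state graph is acyclic and has size $n^{\mathrm{poly}(1/\varepsilon)}$. Backward induction finds an optimal strategy. ∎

### D.2 From strategies to assortments

Let $k^+=\lfloor(1+7\varepsilon)k\rfloor$. Write $\mathrm{Rev}^+$ for the revenue when buyers are $k^+$-demand.

**Lemma D.2.** *For any strategy, the set $\hat T$ of selected items satisfies $\mathbb E[\mathrm{Rev}^+(\hat T)]\ge\mathbb E[\text{payoff}]-\varepsilon\,\mathrm{OPT}$.*

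*Proof.* There are at most $nm$ nonempty sets of the form $P=\{i\in N:u_i(j)\ge\theta\}$. Fix one. The coins for successive tokens of items in $P$ may be drawn from an i.i.d. sequence fixed in advance. By the Chernoff bound, more than $(1+5\varepsilon)K$ of the first $\lceil(1+7\varepsilon)kK\rceil$ coins succeed, except with probability $e^{-\Omega(\varepsilon^2K)}$.

So with probability at least $1-\varepsilon/n$, the following holds for every such $P$. If the game does not fail and $|\hat T\cap P|>k^+$, then more than $(1+5\varepsilon)K$ tokens of items in $P$ are kept. Consider a play that does not fail and has this property.

First, all deadlines are correct. Suppose $d\le m$ was certified for $i$ by (5). By step 1, the $z$-mark and the $y$-mark are reached by type $c$, so $z_c\ge2p_i$ and $y_c\ge\xi$. For every $j\ge d$, convexity gives

$$y_j\ge\xi+2p_i(x_j-x_c)>u_i(d)+2p_i(x_j-x_d)\ge u_i(j).$$

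Now take a block $[a,b]$ that was opened and a type $j\in[a,b]$. Let $P$ be the set of items that clear the block at $j$. By step 4, each $i\in\hat T\cap P$ has $u_i(j)\ge y_j$. So $i$ was selected by round $j$, and all its deadlines exceed $j\ge a$.

The kept tokens of $i$ are therefore included in the block's counter. This is by step 2 if $i$ was selected before the block was opened, and by step 3 otherwise. Since the game did not fail, $|\hat T\cap P|\le k^+$.

Hence a $k^+$-demand buyer of type $j$ buys all of $\hat T\cap P$. Every payment in the game is thus realized, and $\mathrm{Rev}^+(\hat T)$ is at least the payoff. Failed plays have payoff at most $0$. The remaining plays contribute at most $\Pi\varepsilon/n$ to the expected payoff. ∎

### D.3 The structure of a near-optimal assortment

**Lemma D.3.** *Let $C_1=2(D+1)$. There is an assortment $T$ with $|T|\le\ell$ and $\mathrm{Rev}(T)\ge(1-\varepsilon)\mathrm{OPT}$ such that each item of $T$ is bought by some type, and each range $[y,2y]$ contains the prices of at most $C_1k$ items of $T$.*

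*Proof.* Start from an optimal assortment and remove the unsold items. Removing items never decreases the sales of the others.

Consider a price class $[2^a,2^{a+1})$ with more than $k$ items. Let $j$ be the first type such that at least $k$ items of the class are bought by types up to $j$. By (4), the class earns at least $k2^a\varepsilon q_j$.

Delete the items of the class that are bought only by types $j+D$ and later. They earn at most $k2^{a+1}q_{j+D}\le k2^a\varepsilon^2q_j$, which is at most an $\varepsilon$ fraction of the class's revenue. At most $(D+1)k$ items remain in the class.

Do this for all classes simultaneously. Each range $[y,2y]$ meets at most two classes. ∎

Fix this $T$, and let $k'=k+\lfloor\varepsilon k\rfloor$. Let $\tau_j$ be the $k'$-th largest positive value among the $u_i(j)$ with $i\in T$, or $0$ if there are fewer than $k'$ positive values. Put

$$S_j=\{i\in T:u_i(j)\ge\tau_j\}.$$

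Then $\tau_j$ is non-decreasing, and $|S_j|\le k'$, with equality when $\tau_j>0$.

**Epochs.** We partition the types into intervals called *epochs*. The types with $\tau_j=0$, if there are any, form the first epoch. After that, given the first unassigned type $a$, the next epoch is $[a,b]$, where $b$ is the *last* type with $|S_a\cap S_b|\ge k$. We regard each epoch as a block, with chord from $(x_a,\tau_a)$ to $(x_b,\tau_b)$. Epochs have three properties.

- **(E1)** An item of $T$ that clears the epoch at some type lies in $S_a\cup S_b$, by linearity. Moreover $|S_a\cup S_b|\le(1+2\varepsilon)k$.
- **(E2)** An item bought by a type $j\in[a,b]$ clears the epoch at $j$. This is immediate if the chord is $0$. Otherwise it holds because the $k$ or more items of $S_a\cap S_b$ clear the epoch everywhere.
- **(E3)** If $a<a'$ are first types of epochs and $\tau_a>0$, then $|S_a\setminus S_{a'}|\ge k'-k+1>\varepsilon k$.

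**The hull.** From now on, $y_j$ is the height at $x_j$ of the lower convex hull of the points $(x_j,\tau_j)$, and $z_j$ denotes its slopes as in Section D.1. This is a legal curve, and it lies on or below the chord of every epoch. Put

$$A_j=\{i\in T:u_i(j)\ge y_j\}\supseteq S_j.$$

The point $(x_j,y_j)$ lies on a segment between two points $(x_a,\tau_a)$ and $(x_b,\tau_b)$. So $A_j\subseteq S_a\cup S_b$ and $|A_j|\le4k$.

For $i\in T$, the types with $i\in A_j$ form an interval $[s_i,t_i]$. It is nonempty because $i$ is bought by some type. Let $f_i$ be the first type $j>t_i$ with $z_j\ge2p_i$, or $m+1$ if there is none. Call $i$ *active* on $[s_i,f_i)$. Since the hull overtakes line $i$ between $t_i$ and $t_i+1$,

$$p_i<z_j<2p_i\qquad\text{for }t_i<j<f_i.\tag{6}$$

**Lemma D.4.** *At most $(C_1+4)k$ items are active at any type. Moreover, there is a constant $G$ such that, for each $i\in T$, at most $G$ epochs have a first type $a$ at which $i$ is active and $i\notin S_a$.*

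*Proof.* By (6), an item active at $j$ either lies in $A_j$ or has its price in $(z_j/2,z_j)$. Together with Lemma D.3, this gives the first claim.

For the second, let

$$U=A_{s_i}\cup A_{t_i}\cup A_{f_i-1}\cup\{h\in T:p_i\le p_h\le2p_i\},$$

so $|U|\le(C_1+12)k$. We show that $S_a\subseteq U$ for each type $a$ in question. Let $h\in S_a$.

Suppose $a\le t_i$. Since $i\notin S_a$, line $h$ is above line $i$ at $a$. By linearity it is also above line $i$ at $s_i$ or at $t_i$. Hence $h\in A_{s_i}\cup A_{t_i}$.

Suppose $a>t_i$. We know that $h\in A_a$. If $p_h<p_i$, then by (6) the difference $u_h(j)-y_j$ decreases on $[t_i,a]$, so $h\in A_{t_i}$. If $p_h>2p_i$, this difference increases on $[a,f_i-1]$, so $h\in A_{f_i-1}$. In all cases $h\in U$.

Each of these sets $S_a$ is cut out of the points $\{(p_h,v_h):h\in U\}$ by a halfplane. Halfplanes have VC-dimension $3$. By Haussler's packing bound [12], a family of such sets with pairwise symmetric differences at least $\beta|U|$ has $O(\beta^{-3})$ members. By (E3), this applies with $\beta=\varepsilon/(C_1+12)$ to all the epochs in question except possibly the first. ∎

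Let $e_i$ be the epoch containing $s_i$, and let $W=G+D+2$. The *window* of $i$ consists of the $W$ epochs starting with $e_i$, or as many of them as exist. Let $r_i$ be the sum of $p_i\mu_j$ over the types $j$ in the window at which $i$ clears the epoch containing $j$. Put $R=\sum_{i\in T}r_i$.

**Lemma D.5.** $\mathrm{Rev}(T)\le(1+\varepsilon)R$.

*Proof.* Let $j^*$ be the first type at which $i$ clears an epoch. It exists by (E2), and it lies in $[s_i,t_i]$.

Every epoch whose first type $a$ lies strictly between $s_i$ and $j^*$ has $i\notin S_a$. By Lemma D.4 there are at most $G$ such epochs. So $j^*$ lies in the first $G+2$ epochs of the window, and the window contains all types from $j^*$ to $j^*+D$.

By (E2), item $i$ earns at most $r_i$ inside its window and nothing before it. By (4), after the window it earns at most $p_iq_{j^*+D}\le\varepsilon p_i\mu_{j^*}\le\varepsilon r_i$. ∎

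### D.4 Choosing the deadlines

We now assign deadlines to $K$ tokens for every item of $T$. Process the items in order of $s_i$, breaking ties by index.

For each coordinate, maintain a partition of its ordered set into tree nodes, called *cells*. Initially the root is the only cell. Cells receive *charges*. An internal node is split into its two children as soon as it has received $k$ charges, and its mark is then *created*. Leaves are never split. Thus the least element of every cell, other than the first cell, is a created mark.

For a token of item $i$, put $j_0=f_i$ and perform five steps. They use the coordinates $z,y,x,y,x$, in that order. Step $r$ is as follows.

- If $j_{r-1}=m+1$, put $j_r=m+1$.
- Otherwise take the cell containing the position at type $j_{r-1}$. Let $j_r$ be the first later type whose position is outside this cell, or $m+1$ if there is none. Then charge the cell.

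The token's deadline is $j_5$, and the token *lives* on $[s_i,j_5)$. It is *idle* on $[j_{r-1},j_r)$ if step $r$ charged an internal node. A step that charges a leaf covers only one type. So at all but at most five types of a token's life, either the token is idle or its item is active.

Order all marks by the type at which they are reached, breaking ties in a fixed way that respects the order within each coordinate. Let $C_2=6(C_1+5)$.

**Lemma D.6.**

*(a) Each token's deadline is certified by marks that have been created by the time the token is processed and that are not reached by type $s_i$.*

*(b) At any type, at most $\varepsilon kK$ tokens are idle and at most $C_2kK$ tokens live.*

*(c) After any token of item $i$ is processed, the created marks not reached by type $s_i$ form a compact list.*

*Proof.* (a) We may assume $j_5\le m$. In step $r$ the position leaves its cell at $j_r$, so a created mark is reached at exactly that type. This gives five marks, reached at $j_1<\dots<j_5$, all after $s_i$:

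- a $z$-mark of value at least $z_{j_0}\ge2p_i$;
- a $y$-mark of value $\xi\ge y_{j_1}$;
- the $x$-mark $(x_{j_3},j_3)$;
- a $y$-mark of value $\xi'\ge y_{j_3}$;
- the $x$-mark $(x_{j_5},j_5)$.

Put $\Delta=x_{j_3}-x_{j_1}$ and $\Delta'=x_{j_5}-x_{j_3}$. Since $j_1>t_i$,

$$u_i(j_5)<y_{j_1}+p_i(\Delta+\Delta').$$

If $\Delta\le\Delta'$, the right side is at most $\xi+2p_i\Delta'$. This is (5) with $c=j_3$ and $d=j_5$. If $\Delta>\Delta'$, the right side is at most $y_{j_1}+2p_i\Delta\le y_{j_3}\le\xi'$. This is (5) with the second $y$-mark and $c=d=j_5$.

(b) A token idle at $j$ has charged an internal node containing one of the three positions at $j$. There are at most $3H$ such nodes, and each receives at most $k$ charges. So at most $3Hk\le\varepsilon kK$ tokens are idle at $j$.

If a token lives at $j$, then at one of the types $j-5,\dots,j$ it is idle or its item is active. By Lemma D.4, there are at most $6(C_1+5)kK$ such tokens.

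(c) Let $j=s_i$. Consider the node of a created mark not reached by $j$, or an ancestor of such a node. It has been split, and it either contains the position at $j$ or lies entirely above that position. At most $3H$ nodes are of the first kind.

A node of the second kind has received $k$ charges. Each came from a step starting after type $j$, for an item that entered by type $j$. So each came from a token that lives at $j$. A token makes at most five charges, so by (b) there are at most $5C_2K$ such nodes. The total is at most $6C_2K$. ∎

### D.5 A good strategy

It remains to decide when to open each epoch as a block. Opening it late overcounts, because step 2 then includes tokens of items that do not clear it. Opening it early uses up one of the $C_3$ places.

Number the epochs in order. Give epoch $e$ the weight

$$\omega_e=\sum\{r_i:e\text{ is in the window of }i\}.$$

The total weight is $\bar\omega\le WR$. For a parameter $\eta\in(0,1)$, say that $e$ is *visible* from $e'\le e$ if

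$$e-e'<W\qquad\text{or}\qquad\omega_e\ge\eta(\omega_{e'}+\dots+\omega_e).$$

An epoch visible from $e'$ is also visible from every epoch between $e'$ and itself.

Let $e$ have first type $a$. A token of item $i$ is *spurious* for $e$ if it lives at $a$ and is not idle there, $i\notin S_a$, and $e$ is not visible from $e_i$. Call an epoch *overloaded* if more than $\varepsilon kK$ tokens are spurious for it. Call it *crowded* if more than $C_3$ epochs are visible from it.

**Lemma D.7.** *For suitable constants $1/\eta$ and $C_3$, the epochs that are overloaded or crowded have total weight at most $2\varepsilon R$.*

*Proof.* We first show that a token whose life meets an epoch $[a,b]$ lives at $a$ or at $b$. Otherwise its life lies strictly inside the epoch, so its item is bought by a type in the epoch. By (E1) and (E2), the item then lies in $S_a\cup S_b$. So it is active at $a$ or at $b$, a contradiction.

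Let $\sigma$ denote the total weight of the epochs that meet a given token's life. By Lemma D.6(b), the sum of $\sigma$ over all tokens is at most $2C_2kK\bar\omega$.

By Lemma D.4, a token is spurious for at most $G+5$ epochs. None of these is visible from $e_i$, so each has weight at most $\eta\sigma$. Hence

$$\sum_e\omega_e\cdot\#\{\text{tokens spurious for }e\}\le2(G+5)\,\eta\,C_2kK\bar\omega.$$

Take $\eta=\varepsilon^2/(2(G+5)C_2W)$. The overloaded epochs then have weight at most $\varepsilon R$.

For a fixed $e$, the epochs $e'$ that satisfy the second visibility condition have total weight at most $\omega_e/\eta$. Hence

$$\sum_{e'}\omega_{e'}\cdot\#\{e\text{ visible from }e'\}\le(W+1/\eta)\,\bar\omega.$$

Take $C_3=\lceil W(W+1/\eta)/\varepsilon\rceil$. The crowded epochs then have weight at most $\varepsilon R$. ∎

**Lemma D.8.** *Some strategy has expected payoff at least $(1-O(\varepsilon))\mathrm{OPT}$.*

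*Proof.* Let $T'$ consist of the items of $T$ whose windows contain no overloaded or crowded epoch. By Lemma D.7 and the definition of $\omega_e$, we have $\sum_{i\in T'}r_i\ge(1-2\varepsilon)R$. The strategy is as follows.

- Play the hull $y_1,\dots,y_m$.
- At the first type of each epoch that is not crowded, open every epoch that is visible from it, not overloaded and not yet open.
- Select exactly the items of $T'$. Use the deadlines of Section D.4, inserting the certifying marks in the order fixed there.

Whenever blocks are opened, all open epochs are visible from the current one. So at most $C_3$ blocks are ever open. By Lemma D.6(a) and (c), all deadlines are certified and the list stays compact. The checks in steps 1 and 4 pass by construction.

Each $i\in T'$ is offered in round $s_i$, when its whole window is open. It is therefore paid at least $r_i$.

Only the counters can cause failure. Consider an opened epoch $e=[a,b]$, and a token of $i\in T'$ that would contribute to its counter if kept. There are two cases.

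- The token is created after $e$ is opened. Then $i\in S_a\cup S_b$ by (E1).
- The token is created before $e$ is opened. Then its deadline exceeds $a$, so it lives at $a$. Also $e$ is not visible from $e_i$: since $e_i$ is not crowded, $e$ would otherwise have been open already. So the token is idle at $a$, or $i\in S_a$, or the token is spurious for $e$.

There are thus at most $(1+2\varepsilon)kK+\varepsilon kK+\varepsilon kK$ such tokens. The strategy does not depend on the coins, so the block's counter is dominated by a binomial variable of mean at most $(1+4\varepsilon)K$.

Similarly, the sum of the deadline counters in round $j$ counts only kept tokens that live at $j$. It is dominated by a binomial variable of mean at most $C_2K$.

By the Chernoff bound and a union bound over epochs and rounds, the game fails with probability at most $\varepsilon/n$. The expected payoff is at least $(1-\varepsilon/n)(1-2\varepsilon)R-\varepsilon\,\mathrm{OPT}$. Lemmas D.3 and D.5 complete the proof. ∎

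### D.6 Proof of Theorem 4.2

Given a small target accuracy $\delta$, put $\varepsilon=\delta^2/8$. Compute an optimal strategy by Lemma D.1 and play it once. By Lemmas D.2 and D.8, the selected set $\hat T$ has size at most $\ell$ and satisfies

$$\mathbb E[\mathrm{Rev}^+(\hat T)]\ge(1-O(\varepsilon))\mathrm{OPT}.$$

If $k<1/\delta^2$, then $k^+=k$, and we return $\hat T$.

Otherwise, retain each item of $\hat T$ independently with probability $1-2\delta$. Suppose a $k^+$-demand buyer of some type buys $i$ from $\hat T$. At most $(1+\delta)k$ items of $\hat T$ are above $i$ for this type. The number of them retained has mean at most $(1-\delta)k$ and variance at most $4\delta k$. By Chebyshev's inequality, it reaches $k$ with probability at most $4/(\delta k)\le4\delta$. So the $k$-demand buyer of this type buys $i$ with probability at least $1-6\delta$.

In both cases the expected revenue is at least $(1-O(\delta))\mathrm{OPT}$. Rescaling $\delta$ proves the theorem. ∎

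## E Missing Proof for Bounded Prices (Theorem 5.1)

**Upper bound.** We use the following exchange property of gross substitutes [17]. If $|X|>|Y|$, then some $i\in X\setminus Y$ satisfies $v(X)+v(Y)\le v(X-i)+v(Y+i)$.

Fix a type. Let $S$ be her purchase from an optimal assortment, let $X=S\cap N_y$, and let $Y$ be her purchase from $N_y$. By Fact 2.1, she buys all of $X$ when shown $X$.

Suppose $|X|>|Y|$. Since $X-i$ is no better for her than $X$, the exchange property shows that $Y+i$ is at least as good as $Y$. This contradicts the tie-breaking rule. So $|X|\le|Y|$, and therefore

$$\mathrm{OPT}=\int_0^{p_{\max}}\mathbb E|S\cap N_y|\,dy\le\int_0^{p_{\max}}\frac{\mathrm{Rev}(N_y)}{\max(y,p_{\min})}\,dy\le(1+\ln\rho)\max_y\mathrm{Rev}(N_y).$$

**Lower bound.** Use the construction for Theorem 3.2(a) with $K=2\lceil\log^2\rho\rceil$ and with $L=\lfloor c\log\rho/\log\log\rho\rfloor$ rounds of size $K/2$. It has $n'=LK/2=O(\log^3\rho)$ items, which is at most $n$ for large $n$.

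The base $B$ is polylogarithmic in $\rho$. So the prices are within a factor $B^L\le\rho$ of each other if $c$ is a small enough constant. By Lemma B.1, every algorithm making at most $e^{K/8}/(n'+1)-1$ queries has ratio $\Omega(L)$. This number of queries is superpolynomial in $n$ because $\rho\ge n$. Adding $n-n'$ worthless items of price $B$ completes the proof. ∎
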